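\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{notation}[thm]{Notation}

\title[Partially ample anti-canonical divisors]
{Partially ample anti-canonical divisors and the dimension of the rational quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We bound the dimension of the rational quotient of a complex projective klt pair
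by the Frobenius amplitude of a small perturbation of its anti-log canonical divisor.
The bound is sharp. In particular, if the anti-log canonical divisor is ample on the
intersection of $q$ ample divisors, then the rational quotient has dimension at most $q$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Two classical theorems produce rational curves on a complex projective manifold $X$ of dimension $n$ from the sign of $K_X$.
By Miyaoka--Mori~\cite{MM}, $X$ is uniruled as soon as $-K_X$ has positive degree on a complete intersection curve.
By Campana~\cite{Cam} and Koll\'ar--Miyaoka--Mori~\cite{KMM}, $X$ is rationally connected when $-K_X$ is ample;
Zhang~\cite{Zha} and Hacon--M\textsuperscript{c}Kernan~\cite{HM} extended this to klt pairs.
In terms of the rational quotient $W$ of $X$, that is, the base of the maximal rationally connected fibration,
the two conclusions read $\dim W\le n-1$ and $\dim W=0$.
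This leaves the problem of the intermediate range:
does one have $\dim W\le q$ when $-K_X$ is ample up to a defect of $q$ dimensions?

The answer is known to be positive under some additional assumptions.
Heier--Wong~\cite{HW} obtained the bound when $X$ has a K\"ahler metric for which any $q+1$ eigenvalues of the Ricci form have positive sum.
Campana--Cao--Matsumura~\cite{CCM} obtained it when $-K_X$ is nef of numerical dimension $n-q$,
and Broustet--Pacienza~\cite{BP} proved rational connectedness modulo the non-nef locus when $-K_X$ is big.
For $q=n-1$, uniruledness is equivalent to the $q$-ampleness of $-K_X$ in the sense of Totaro~\cite{Tot};
see \cite{BDPP,Yan}.
For intermediate $q$, however, $q$-ampleness is too weak (Example~\ref{eg:flag}).

We show that the problem has a positive answer for every $q$ if the defect is measured by
the \emph{Frobenius amplitude} $\phi$ of Arapura~\cite{Ara}.
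This is an integer between $0$ and $n$, which is zero for ample divisors (Definition~\ref{defn:amp}).
We do not assume that $-K_X$ is nef, or even pseudo-effective.

\begin{thm}\label{thm:intro-main}
Let $(X,\Delta)$ be a complex projective klt pair, $W$ its rational quotient, and $A$ an ample divisor on $X$.
Then
\[
\dim W\le\phi\bigl(-(K_X+\Delta)-\e A\bigr)
\]
for every sufficiently small rational number $\e>0$.
If $\kappa(W)\ge0$, then the inequality also holds for $\e=0$.
\end{thm}

Since $K_W$ is pseudo-effective, the condition $\kappa(W)\ge0$ is the non-vanishing statement for $W$.
It is classical for $\dim W\le3$, and a proof in general, by induction on the dimension, has been put forward
in a recent preprint surveyed by Cao--P\u{a}un~\cite{CP}.
Granting that result, one has $\dim W\le\phi(-(K_X+\Delta))$ for all klt pairs.
None of our proofs uses it.
Equality holds for the product of a projective space and an abelian variety.

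The following consequence makes no reference to positive characteristic.

\begin{cor}\label{cor:intro-ci}
Let $(X,\Delta)$ be a complex projective klt pair and let $H_1,\dots,H_q$ be effective ample Cartier divisors on $X$.
If the restriction of $-(K_X+\Delta)$ to $H_1\cap\dots\cap H_q$ is ample,
then the rational quotient of $X$ has dimension at most $q$.
\end{cor}

The cases $q=n-1$ and $q=0$ are the uniruledness criterion of Miyaoka--Mori and
the theorem of Zhang and Hacon--M\textsuperscript{c}Kernan.
To our knowledge the intermediate cases are new, even for smooth $X$ and $\Delta=0$.

We also prove a version in a fixed characteristic $p>0$, which needs no lifting to characteristic zero.

\begin{thm}\label{thm:intro-p}
Let $f\colon X\dashrightarrow W$ be a rational map of smooth projective varieties
over an algebraically closed field of characteristic $p>0$.
Assume that $f$ restricts to a smooth proper morphism $X^\circ\to W^\circ$ of dense open subsets,
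whose closed fibres $F$ are connected, globally $F$-split and of dimension $r$.
Assume also that $p\nmid(A^r\cdot F)$ for some line bundle $A$ on $X$.
If $K_W$ is pseudo-effective, then $\dim W\le\phi(-K_X)$.
\end{thm}

We outline the proof of Theorem~\ref{thm:intro-main}.
Put $r=\dim X-\dim W$ and let $Y$ be a resolution of $X$ that maps to $W$.
The arguments of \cite{Zha,HM} rest on the weak positivity of direct images.
We use instead a single class in $H^r(Y,\omega_{Y/W})$, the image of $c_1(A)^r$,
which is non-zero on a general fibre.
Classes of this kind are familiar from the study of Pfaff fields \cite{EK}, \cite[\S3]{DPPT}.
As $A$ comes from $X$, the cocycle representing our class vanishes along exceptional divisors
to the order prescribed by the discrepancies.
An effective divisor $\Q$-linearly equivalent to a perturbation of $K_W$ then turns it into a non-zero element of $H^r(Y,\cO_Y(\fl G))$,
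where $G$ is $\Q$-linearly equivalent to the pull-back of $K_X+\Delta+\e A$ (Proposition~\ref{prop:nv}).
On the other hand, this group vanishes when $r$ is less than $\dim X$ minus the Frobenius amplitude (Theorem~\ref{thm:van}).

We do not determine which weaker bound follows from $q$-ampleness alone,
nor do we treat arbitrary fibres in characteristic $p$.
These questions are stated in Section~\ref{sec:questions}.

\begin{notation}
Varieties are integral, and are defined over $\C$ unless another field is specified.
For a $\Q$-divisor $G$ we write $\fl G$ for its round-down and $\{G\}=G-\fl G$.
Given a dominant rational map $Y\dashrightarrow W$, a prime divisor on $Y$ is \emph{horizontal} if it dominates $W$.
\end{notation}

\section{Preliminaries}\label{sec:prelim}
We fix our conventions on pairs and extend the Frobenius amplitude to $\Q$-Cartier divisors.

\subsection{Pairs and rational quotients}
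A \emph{pair} $(X,\Delta)$ consists of a normal variety $X$ and an effective $\Q$-divisor $\Delta$ such that $K_X+\Delta$ is $\Q$-Cartier.
For a resolution $\pi\colon Y\to X$, define $\Delta_Y$ by
\[
K_Y+\Delta_Y=\pi^*(K_X+\Delta),\qquad \pi_*\Delta_Y=\Delta .
\]
A prime divisor on some $Y$ whose coefficient in $\Delta_Y$ is at least $1$ is called a \emph{non-klt place}.
The pair is \emph{klt} if it has no non-klt place.

The \emph{rational quotient} of a projective variety $X$ is a smooth projective model $W$ of
the base of the maximal rationally connected fibration of a resolution of $X$.
It is not uniruled \cite[Corollary~1.4]{GHS}, and so $K_W$ is pseudo-effective \cite{BDPP}.
If $(X,\Delta)$ is klt, then $W$ is also birational to the base of
the maximal rationally chain connected fibration of $X$ \cite[Corollary~1.5]{HM}.

\subsection{Frobenius amplitude}
\begin{defn}[{cf.~\cite{Ara}}]\label{defn:amp}
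Let $X$ be a projective scheme over a field $k$ and let $D\in\operatorname{Pic}(X)\otimes\Q$.
Choose $m\in\Z_{>0}$ and a line bundle $\mathcal M$ representing $mD$.
\begin{itemize}
\item[(i)] Suppose that $k$ has characteristic $p>0$.
Then $\phi(D)$ is the least integer $q\ge0$ such that, for every coherent sheaf $\mathcal F$ on $X$,
\[
H^i\bigl(X,\mathcal F\otimes\mathcal M^{\fl{p^e/m}}\bigr)=0
\quad\text{for all $i>q$ and $e\gg0$.}
\]
\item[(ii)] Suppose that $k=\C$.
Spread $(X,\mathcal M)$ out over the spectrum $S$ of a finitely generated subring of $\C$.
Then $\phi(D)$ is the least $q$ such that $\phi(D_s)\le q$ for a Zariski dense set of closed points $s\in S$.
\end{itemize}
\end{defn}

Another choice of $(m,\mathcal M)$ changes $\mathcal M^{\fl{p^e/m}}$ by line bundles
taken from a finite set independent of $e$, so it gives the same number in (i).
That number is unchanged by finite extensions of $k$, and hence (ii) does not depend on $S$.
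Arapura's definition in characteristic zero asks for $\phi(D_s)\le q$ at all closed points of a dense open subset of $S$.
His invariant is thus at least ours, and our lower bounds for $\phi$ apply to it as well.

The next lemma is a form of K\"uronya's version of Fujita's vanishing theorem~\cite{Kur}.
We include the proof because we need it in positive characteristic.

\begin{lem}\label{lem:ci}
Let $X$ be a complex projective variety, $D$ a $\Q$-Cartier $\Q$-divisor, and $H_1,\dots,H_q$ effective ample Cartier divisors.
If $D$ is ample on $H_1\cap\dots\cap H_q$, then $\phi(D)\le q$.
\end{lem}
\begin{proof}
The hypotheses spread out, so it suffices to prove the statement over a finite field.
Let $\mathcal M$ represent a positive multiple of $D$, and set $Z_j=H_1\cap\dots\cap H_j$, with $Z_0=X$.
We prove the following by descending induction on $j$:
for every coherent sheaf $\mathcal F$ on $X$ with support in $Z_j$, there is an integer $l_0$ such that
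\[
H^i(X,\mathcal F\otimes\mathcal M^l\otimes\mathcal P)=0
\]
for all $i>q-j$, all $l\ge l_0$ and all nef line bundles $\mathcal P$ on $X$.

For $j=q$, the sheaf $\mathcal F$ lives on a thickening of $Z_q$, on which $\mathcal M$ is ample.
The claim is then Fujita's vanishing theorem~\cite{Fuj}, which is valid in every characteristic.
Let $j<q$.
The kernel and cokernel of $\mathcal F\to\mathcal F(H_{j+1})$ have support in $Z_{j+1}$.
By induction there is an $l_0$, independent of $\mathcal P$, such that
\[
H^i(X,\mathcal F\otimes\mathcal M^l\otimes\mathcal P)\to
H^i(X,\mathcal F\otimes\mathcal M^l\otimes\mathcal P(H_{j+1}))
\]
is injective for $i>q-j$ and $l\ge l_0$.
Since $\mathcal P(H_{j+1})$ is again nef, we may iterate, and Serre vanishing gives the claim.
The case $j=0$, $\mathcal P=\cO_X$ proves the lemma.
\end{proof}

\section{A version of the vanishing theorem}\label{sec:vanishing}
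Arapura~\cite{Ara} observed that the method of Deligne--Illusie gives vanishing theorems
in a range governed by the Frobenius amplitude.
We need such a theorem for $\Q$-divisors on a birational model.
The starting point is a lemma essentially due to Hara~\cite{Har}.

\begin{lem}\label{lem:hara}
Let $Y$ be a smooth projective variety over a perfect field $k$ of characteristic $p>\dim Y$,
and let $B$ be a reduced simple normal crossing divisor such that $(Y,B)$ lifts to $W_2(k)$.
For a $\Q$-divisor $G$ with $\operatorname{Supp}\{G\}\subseteq B$, put
\[
h_j(G)=\sum_{a+b=j}\dim H^b\bigl(Y,\Omega^a_Y(\log B)(\fl G)\bigr).
\]
Then $h_j(G)\le h_j(pG)$ for all $j$.
\end{lem}
\begin{proof}
Let $\mathrm{Fr}$ be the absolute Frobenius of $Y$.
The divisor $C=\fl{pG}-p\fl G$ is supported on $B$ and has coefficients between $0$ and $p-1$.
For such a divisor, the inclusion
$\mathrm{Fr}_*\Omega_Y^\bullet(\log B)\to\mathrm{Fr}_*(\Omega_Y^\bullet(\log B)(C))$
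is a quasi-isomorphism \cite[Lemma~3.3]{Har}.
By \cite[\S4.2]{DI}, its source is isomorphic to $\bigoplus_a\Omega^a_Y(\log B)[-a]$
in the derived category of $\cO_Y$-modules.
After tensoring with $\cO_Y(\fl G)$, we see that $h_j(G)$ is the dimension of the $j$-th hypercohomology of a complex
whose term in degree $a$ is $\mathrm{Fr}_*(\Omega^a_Y(\log B)(\fl{pG}))$.
The hypercohomology spectral sequence bounds this dimension by $h_j(pG)$.
\end{proof}

\begin{thm}\label{thm:van}
Let $\pi\colon Y\to X$ be a birational morphism of complex projective varieties of dimension $n$, with $Y$ smooth and $X$ normal.
Let $B$ be a reduced simple normal crossing divisor on $Y$, and suppose that $-E$ is $\pi$-ample
for some effective divisor $E$ supported on $B$.
Let $D$ be a $\Q$-Cartier $\Q$-divisor on $X$, and let $G$ be a $\Q$-divisor on $Y$ with
$G\sim_\Q-\pi^*D$ and $\operatorname{Supp}\{G\}\subseteq B$.
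Then
\[
H^j\bigl(Y,\cO_Y(\fl G)\bigr)=0\quad\text{for all $j<n-\phi(D)$.}
\]
\end{thm}
\begin{proof}
Put $q=\phi(D)$.
Choose $m\in\Z_{>0}$ and a line bundle $\mathcal M$ representing $mD$
such that $mG$ is integral and $\cO_Y(mG)\cong\pi^*\mathcal M^{-1}$.
Spread all these data out over an integral affine scheme $S$ that is smooth over $\Z$.
After shrinking $S$, we may assume that $Y$ is smooth and projective over $S$ with geometrically connected fibres,
that $B$ has relative simple normal crossings, that $-E$ is relatively ample over $X$, and that $n!$ is invertible on $S$.
Take a closed point $s\in S$ with $\phi(D_s)\le q$.
Its residue field is finite, of characteristic $p>n$,
and $(Y_s,B_s)$ lifts to $W_2(k(s))$ because $S$ is smooth over $\Z$.
By semicontinuity it is enough to prove the vanishing on $Y_s$.
We work there from now on and omit the subscript $s$.

Consider the finitely many vector bundles
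\[
\mathcal T_{a,t}=\Omega^a_Y(\log B)(\fl{tG}),\qquad 0\le a\le n,\quad 0\le t<m.
\]
By relative Serre vanishing, we can fix $c\in\Z_{>0}$ such that none of the sheaves
$\omega_Y\otimes\mathcal T_{a,t}^\vee(-cE)$ has higher direct images under $\pi$.
Denote their direct images by $\mathcal F_{a,t}$.
Now take $e$ so large that, writing $p^e=lm+t_0$ with $0\le t_0<m$, the following hold:
\begin{itemize}
\item[(a)] $H^i(X,\mathcal F_{a,t}\otimes\mathcal M^l)=0$ for all $i>q$ and all $a,t$;
\item[(b)] the divisor $G'=G+cp^{-e}E$ satisfies $\fl{G'}=\fl G$.
\end{itemize}
Here (a) can be achieved because $\phi(D)\le q$, and (b) because $E$ is effective.

We have $\fl{p^eG'}=lmG+\fl{t_0G}+cE$, so that
\[
\Omega^a_Y(\log B)(\fl{p^eG'})\cong\mathcal T_{a,t_0}(cE)\otimes\pi^*\mathcal M^{-l}.
\]
By Serre duality and the choice of $c$, the $b$-th cohomology of this bundle is dual to
$H^{n-b}(X,\mathcal F_{a,t_0}\otimes\mathcal M^l)$.
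It therefore vanishes for $b<n-q$ by (a), and so $h_j(p^eG')=0$ for $j<n-q$.
Applying Lemma~\ref{lem:hara} $e$ times gives $h_j(G')=0$ in the same range.
By (b), the summand with $a=0$ is the group in the statement.
\end{proof}

\section{Non-vanishing from general fibres}\label{sec:nonvanishing}
We now construct the class that will be tested against Theorem~\ref{thm:van}.
The setting of this section is as follows.

\begin{notation}\label{not:nv}
Let $(X,\Delta)$ be a projective pair, $\pi\colon Y\to X$ a projective resolution,
and $g\colon Y\to W$ a surjective morphism onto a smooth projective variety.
Put $r=\dim Y-\dim W$.
Let $M$ be a $\Q$-Cartier $\Q$-divisor on $X$ and $\Gamma$ an effective $\Q$-divisor on $Y$ such that
\[
\Gamma\sim_\Q g^*K_W+\pi^*M.
\]
Set
\[
\Lambda=\Delta_Y+\Gamma,\qquad G=K_Y-g^*K_W+\Lambda.
\]
Thus $G\sim_\Q\pi^*(K_X+\Delta+M)$ and $\cO_Y(\fl G)\cong\omega_{Y/W}(\fl\Lambda)$,
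where $\omega_{Y/W}=\omega_Y\otimes g^*\omega_W^{-1}$.
The wedge product with top forms pulled back from $W$ defines a homomorphism
\[
\theta\colon\Omega^r_Y\to\omega_{Y/W}.
\]
On a smooth fibre $F$ of $g$, it induces the restriction map $\Omega_Y^r|_F\to\omega_F$.
\end{notation}

The divisor $\fl\Lambda$ may have negative coefficients, so $\theta$ need not factor through $\omega_{Y/W}(\fl\Lambda)$.
It does so on forms that come from $X$.

\begin{lem}\label{lem:forms}
Let $u_1,\dots,u_r$ be regular functions on an open subset $U\subseteq X$.
Then $\sigma=\theta(d\pi^*u_1\wedge\dots\wedge d\pi^*u_r)$ is a section of $\omega_{Y/W}(\fl\Lambda)$ over $\pi^{-1}(U)$.
\end{lem}
\begin{proof}
We may assume that $\sigma\ne0$.
View $\sigma$ as a rational section of $\omega_{Y/W}$ on $Y$, and put $Z=\operatorname{div}(\sigma)+\Lambda$.
Then $Z\sim_\Q\pi^*(K_X+\Delta+M)$.
Since $X$ and $Y$ have the same function field, it follows that $\pi_*Z$ is $\Q$-Cartier and $Z=\pi^*\pi_*Z$.
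The divisor
\[
\pi_*Z=\pi_*\operatorname{div}(\sigma)+\Delta+\pi_*\Gamma
\]
is effective on $U$, because $\sigma$ is regular on $\pi^{-1}(U)$.
Hence $Z\ge0$ on $\pi^{-1}(U)$.
As $\operatorname{div}(\sigma)$ is integral, we conclude that $\operatorname{div}(\sigma)+\fl\Lambda\ge0$ there.
\end{proof}

\begin{prop}\label{prop:nv}
In Notation~\ref{not:nv}, suppose that every horizontal prime divisor has coefficient less than $1$ in $\Lambda$.
Then $H^r(Y,\cO_Y(\fl G))\ne0$.
\end{prop}
\begin{proof}
Let $\mathcal A$ be an ample line bundle on $X$, with transition functions $a_{ij}$ on an open covering $\{U_i\}$.
The forms
\[
\beta_{i_0\dots i_r}=d\log\pi^*a_{i_0i_1}\wedge\dots\wedge d\log\pi^*a_{i_{r-1}i_r}
\]
constitute a \v{C}ech cocycle for the covering $\{\pi^{-1}(U_i)\}$.
Up to a non-zero constant, it represents $c_1(\pi^*\mathcal A)^r\in H^r(Y,\Omega^r_Y)$.
(For $r=0$ we take $\beta=1$.)
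The $a_{ij}$ are units, so Lemma~\ref{lem:forms} shows that the cocycle $\theta(\beta)$ takes values in $\omega_{Y/W}(\fl\Lambda)$.
Let $\xi\in H^r(Y,\omega_{Y/W}(\fl\Lambda))$ be its class.

Let $F$ be a connected component of a general fibre of $g$.
By assumption, $\fl\Lambda\le0$ in a neighbourhood of $F$.
There $\omega_{Y/W}(\fl\Lambda)$ is a subsheaf of $\omega_{Y/W}$,
and restriction to $F$ defines a homomorphism $\omega_{Y/W}(\fl\Lambda)\to\omega_F$.
It sends $\xi$ to a non-zero multiple of $c_1(\pi^*\mathcal A|_F)^r\in H^r(F,\omega_F)$.
The latter class is non-zero, since $\pi|_F$ is birational onto its image and hence $(\pi^*\mathcal A)^r\cdot F>0$.
Therefore $\xi\ne0$.
\end{proof}

\section{Main theorems}\label{sec:main}
Combining the last two sections, we obtain a statement about arbitrary rational maps and arbitrary pairs.

\begin{thm}\label{thm:main}
Let $(X,\Delta)$ be a complex projective pair and $A$ an ample $\Q$-divisor on $X$.
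Let $X\dashrightarrow W$ be a dominant rational map to a smooth projective variety
such that no non-klt place of $(X,\Delta)$ is horizontal.
\begin{itemize}
\item[(1)] If $K_W$ is pseudo-effective, then $\dim W\le\phi(-(K_X+\Delta)-\e A)$
for every sufficiently small $\e\in\Q_{>0}$.
\item[(2)] If $\kappa(W)\ge0$, then $\dim W\le\phi(-(K_X+\Delta))$.
\end{itemize}
\end{thm}
\begin{proof}
We may assume that $\dim W>0$.
Take a projective resolution $\pi_0\colon Y_0\to X$ such that the induced map $g_0\colon Y_0\to W$ is a morphism.
Since $\pi_0^*A$ is big, there are an ample $\Q$-divisor $H$ on $W$ and an effective $\Q$-divisor $\Theta$ on $Y_0$ with
\[
\pi_0^*A\sim_\Q g_0^*H+\Theta.
\]
After blowing up $Y_0$ and pulling back $\Theta$, we may assume that
$\operatorname{Supp}\Delta_{Y_0}\cup\operatorname{Supp}\Theta$ has simple normal crossings.

In case (1), let $\e\in\Q_{>0}$ be small enough that all horizontal coefficients of $\Delta_{Y_0}+\e\Theta$ are less than $1$.
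In case (2), let $\e=0$.
In either case there is an effective $\Q$-divisor $\Gamma_W\sim_\Q K_W+\e H$; in case (1) this holds because $K_W+\e H$ is big.
Put
\[
\Gamma_0=g_0^*\Gamma_W+\e\Theta\sim_\Q g_0^*K_W+\e\pi_0^*A.
\]
Over a dense open subset $W^\circ\subseteq W$, the divisor $\Delta_{Y_0}+\Gamma_0$
has simple normal crossing support and coefficients less than $1$.

Next we choose a model to which Theorem~\ref{thm:van} applies.
Some multiple of $\pi_0^*A$ is linearly equivalent to the sum of an ample divisor and an effective divisor $E_0$,
and then $-E_0$ is $\pi_0$-ample.
Let $\rho\colon Y\to Y_0$ be a composition of blow-ups along smooth centres such that
the union $B$ of the exceptional locus and the preimages of the supports of $\Delta_{Y_0}$, $\Gamma_0$ and $E_0$
is a simple normal crossing divisor.
Put $\pi=\pi_0\rho$, $g=g_0\rho$ and $\Gamma=\rho^*\Gamma_0$.
There is an effective $\rho$-exceptional divisor $E_1$ such that $-E_1$ is $\rho$-ample.
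For $c\gg0$, the effective divisor $E=c\rho^*E_0+E_1$ is supported on $B$, and $-E$ is $\pi$-ample.

We are now in the situation of Notation~\ref{not:nv} with $M=\e A$, and
\[
K_Y+\Lambda=\rho^*(K_{Y_0}+\Delta_{Y_0}+\Gamma_0).
\]
A simple normal crossing divisor with coefficients less than $1$ has all discrepancies greater than $-1$ \cite[Corollary~2.31]{KM}.
Applying this over $W^\circ$, we see that all horizontal coefficients of $\Lambda$ are less than $1$.
Proposition~\ref{prop:nv} gives $H^r(Y,\cO_Y(\fl G))\ne0$, where $r=\dim X-\dim W$.
On the other hand, $\{G\}=\{\Lambda\}$ is supported on $B$, and $G\sim_\Q-\pi^*D$ for $D=-(K_X+\Delta)-\e A$.
Theorem~\ref{thm:van} therefore forces $r\ge\dim X-\phi(D)$, that is, $\dim W\le\phi(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-main}]
A klt pair has no non-klt place, and the canonical divisor of the rational quotient is pseudo-effective.
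Thus Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro-ci}]
Fix an ample divisor $A$.
For small $\e>0$, the divisor $-(K_X+\Delta)-\e A$ is still ample on $H_1\cap\dots\cap H_q$.
Its Frobenius amplitude is then at most $q$ by Lemma~\ref{lem:ci},
and the first assertion of Theorem~\ref{thm:intro-main} concludes the proof.
\end{proof}

When the fibres are globally $F$-split, the class of Section~\ref{sec:nonvanishing} survives pull-back by Frobenius,
and no vanishing theorem is needed.

\begin{proof}[Proof of Theorem~\ref{thm:intro-p}]
Put $d=\dim W$.
We first recall why there is a line bundle $\mathcal H$ on $W$ such that
\begin{equation}\label{eq:sections}
H^0(W,\omega_W^m\otimes\mathcal H)\ne0\quad\text{for all $m\ge0$}
\end{equation}
(cf.~\cite{Mus}).
Let $\mathcal H_0$ be very ample, and fix a power $\mathcal Q$ of $\mathcal H_0$ such that
$H^i(W,\omega_W\otimes\mathcal Q\otimes\mathcal H_0^j)=0$ for all $i>0$ and $j\ge0$.
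For every $e$, the sheaf $\mathrm{Fr}^e_*(\omega_W\otimes\mathcal Q)\otimes\mathcal H_0^d$
is $0$-regular with respect to $\mathcal H_0$, hence globally generated.
The line bundle $\mathcal P=\omega_W^m\otimes\mathcal H_0$ is big,
so there is an injection $\mathcal Q\to\mathcal P^{p^e}$ for $e\gg0$.
Composing with the trace of Frobenius gives a non-zero homomorphism
$\mathrm{Fr}^e_*(\omega_W\otimes\mathcal Q)\to\omega_W\otimes\mathcal P$.
Hence \eqref{eq:sections} holds with $\mathcal H=\omega_W\otimes\mathcal H_0^{d+1}$.

The map $f$ is defined outside a closed subset of codimension at least two.
Thus $f^*\omega_W$ and $f^*\mathcal H$ extend to line bundles $\mathcal N$ and $\mathcal H_X$ on $X$,
and the wedge product extends to a homomorphism $\theta\colon\Omega^r_X\to\omega_X\otimes\mathcal N^{-1}$.
Put
\[
\xi=\theta\bigl(c_1(A)^r\bigr)\in H^r(X,\omega_X\otimes\mathcal N^{-1}).
\]
For a closed fibre $F$ over $W^\circ$, the restriction $\xi|_F\in H^r(F,\omega_F)$ has trace $\pm(A^r\cdot F)$,
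which is non-zero in the ground field.

Fix $e\ge1$.
Since $\cO_F\to\mathrm{Fr}^e_*\cO_F$ splits, the Frobenius map $H^r(F,\omega_F)\to H^r(F,\omega_F^{p^e})$ is injective.
So the class $\mathrm{Fr}^{e*}\xi\in H^r(X,\omega_X^{p^e}\otimes\mathcal N^{-p^e})$ is non-zero on every such fibre.
Choose a non-zero section $s$ of $\omega_W^{p^e}\otimes\mathcal H$ by \eqref{eq:sections}.
Its pull-back extends to a section of $\mathcal N^{p^e}\otimes\mathcal H_X$ that vanishes nowhere on a general fibre.
Multiplying $\mathrm{Fr}^{e*}\xi$ by this section, we find that $H^r(X,\omega_X^{p^e}\otimes\mathcal H_X)\ne0$.
By Serre duality,
\[
H^d\bigl(X,\omega_X^{-p^e}\otimes(\omega_X\otimes\mathcal H_X^{-1})\bigr)\ne0.
\]
This holds for every $e\ge1$, and so $\phi(-K_X)\ge d$.
\end{proof}

We close this section with two examples.
The first shows that our bounds cannot be improved.

\begin{eg}
Let $X=\PP^{n-q}\times W$, where $W$ is an abelian variety of dimension $q$.
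Then $-K_X$ is the pull-back of an ample divisor under the first projection, whose fibres have dimension $q$.
The Leray spectral sequence and Serre vanishing give $\phi(-K_X)\le q$.
Since $W$ is the rational quotient of $X$, equality holds in Theorem~\ref{thm:main}~(2).
\end{eg}

Recall that a line bundle $L$ is \emph{$q$-ample} if, for every coherent sheaf $\mathcal F$,
one has $H^i(X,\mathcal F\otimes L^m)=0$ for all $i>q$ and $m\gg0$~\cite{Tot}.
Ottem~\cite{Ott} showed on a flag variety that this condition does not imply Kodaira vanishing in degrees above $q$.
Flag varieties also show that it cannot replace the Frobenius amplitude in Theorem~\ref{thm:intro-main}.

\begin{eg}\label{eg:flag}
Let $W$ be any non-uniruled complex projective manifold.
Embed it in $\PP^N$, $N\ge2$, by a divisor $H$ so ample that $\frac12H-K_W$ is ample.
Let $V$ be the variety of flags $\ell\subset\Pi\subset\C^{N+1}$ with $\dim\ell=1$ and $\dim\Pi=2$.
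Let $X\subseteq V$ be the preimage of $W$ under $(\ell,\Pi)\mapsto\ell$.
The projection $f\colon X\to W$ is a $\PP^{N-1}$-bundle, so $W$ is the rational quotient of $X$.

Write $L(a,b)=-a\,c_1(\ell)-b\,c_1(\Pi/\ell)$.
The $U(N+1)$-invariant form in this class has eigenvalues $a-b$, $a$ and $b$ on the three summands of
\[
T_V\cong\operatorname{Hom}(\ell,\Pi/\ell)\oplus\operatorname{Hom}(\ell,\Pi^\perp)\oplus\operatorname{Hom}(\Pi/\ell,\Pi^\perp),
\]
and the first summand has rank one.
We have $-K_{X/W}=L(1,N)|_X$, and hence
\[
-K_X=L(\tfrac12,N)|_X+f^*(\tfrac12H-K_W).
\]
So $-K_X$ has a curvature form with at least $\dim X-1$ positive eigenvalues at every point.
It is then $1$-ample by the theorem of Andreotti--Grauert~\cite{AG}, whereas $\dim W$ is arbitrary.
\end{eg}

\section{Questions}\label{sec:questions}
In Example~\ref{eg:flag}, the dimension of the fibres grows with that of $W$.
Thus $q$-ampleness may still force the rationally connected fibres to be large.

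\begin{ques}
Let $X$ be a complex projective manifold of dimension $n$ such that $-K_X$ is $q$-ample, and let $W$ be its rational quotient.
For fixed $q$, is $n-\dim W$ bounded below by a function of $n$ that tends to infinity?
\end{ques}

For $q=0$, the splitting assumption in Theorem~\ref{thm:intro-p} plays no role in the existence of rational curves,
since smooth Fano varieties are rationally chain connected in every characteristic \cite{Cam,KMM}.
This suggests a second question.

\begin{ques}
Let $X$ be a smooth projective variety over an algebraically closed field of characteristic $p>0$.
Does the base of its maximal rationally chain connected fibration have dimension at most $\phi(-K_X)$?
\end{ques}

\end{document}
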